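\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Lm}{L_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Dimensional reduction on open books]{A Short Proof of the Dimensional Reduction for Nonlinear Schr\"odinger Ground States on Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55 (35A15, 35R02)}
\keywords{nonlinear Schr\"odinger equation, ground state, metric graph, open book, Sobolev inequality}

\begin{document}

\begin{abstract}
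Le Coz and Shakarov showed that action ground states on the product of a metric graph with an interval are one-dimensional below a critical width and two-dimensional above it. We derive this from an elementary inequality between a function and its transverse average. The proof uses no equation, no regularity theory and no limit of minimizers. It gives a positive critical width for every finite or periodic graph, without their compactness hypothesis.

Their statement also asserts that all ground states are one-dimensional at the critical width itself. We show that this assertion fails, already on a square, and we prove all the others.
\end{abstract}

\maketitle

\section{Introduction}

We study ground states of the focusing nonlinear Schr\"odinger equation on metric graphs and on their two-dimensional analogues, the open books of Le Coz and Shakarov \cite{LS25}.

\begin{definition}
An \emph{open book} is a space obtained by gluing rectangles, possibly unbounded (the \emph{pages}), along their sides (the \emph{bindings}); see \cite[Definition 1.1]{LS25}. A \emph{cell} is a page of a book or an edge of a metric graph. A book or graph is \emph{finite} if it has finitely many cells. It is \emph{periodic} if its cells are bounded and some $\mathbb Z^d$, $d\geq1$, acts freely on it by isometries that permute the cells with finitely many orbits.
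\end{definition}

Let $X$ be a connected book or graph, finite or periodic. Throughout the paper,
\[
p>1,\qquad q=p+1,\qquad c_p=\frac{p-1}{2(p+1)},\qquad \omega>0.
\]
The last condition is the hypothesis $\omega>-\omega_X$ of \cite{LS25}, since the bottom $\omega_X$ of the spectrum of the Kirchhoff Laplacian is $0$. On the energy space $H^1_D(X)$, recalled in Section \ref{sec:prelim}, set
\[
Q_X(u)=\norm{\nabla u}_2^2+\omega\norm{u}_2^2 .
\]
The \emph{action level} and the \emph{level at infinity} are
\begin{align*}
s_{\omega,X}&=\inf\bigl\{c_p\norm{u}_q^q:\ u\neq0,\ Q_X(u)\leq\norm{u}_q^q\bigr\},\\
s_{\omega,X}^\infty&=\inf\Bigl\{\liminf_{n\to\infty}c_p\norm{u_n}_q^q:\ u_n\rightharpoonup0,\ u_n\neq0,\ Q_X(u_n)\leq\norm{u_n}_q^q\Bigr\},
\end{align*}
with $\inf\emptyset=+\infty$. A \emph{ground state} is a minimizer of $s_{\omega,X}$. By Lemma \ref{lem:quotient}, this is the same as a minimizer of the action $\frac12Q_X(u)-\frac1q\norm{u}_q^q$ on the Nehari manifold $\{u\neq0: Q_X(u)=\norm u_q^q\}$.

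The first result is \cite[Theorem 1.3]{LS25} for books; for graphs, see \cite{DDGST}. We include a proof, by the classical method of \cite{BL83,Lieb83,Lions84}, so that nothing is quoted from these two papers.

\begin{theorem}\label{thm:existence}
We have $s_{\omega,X}>0$. If $X$ is periodic, or if $s_{\omega,X}<s^\infty_{\omega,X}$, then a ground state exists.
\end{theorem}

Our main subject is the \emph{graph-based} book $\G\times[0,L]$, where $\G$ is a graph. We write $x\in\G$ for the longitudinal variable and $y$ for the transverse one. As in \cite{LS25}, we rescale the width to $1$ and denote by $s_{\omega,L}$ the resulting level, which is the action level per unit width; see \eqref{eq:sL}.

\begin{theorem}\label{thm:main}
Let $\G$ be a connected graph, finite or periodic. There exists $\Lm\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item The function $L\mapsto s_{\omega,L}$ is continuous on $[0,\infty)$, equals $s_{\omega,\G}$ on $[0,\Lm]$, and decreases strictly to $0$ on $[\Lm,\infty)$.
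\item For $L\in[0,\Lm]$, every ground state on $\G$, extended constantly in $y$, is a minimizer of $s_{\omega,L}$. In particular, minimizers exist if $s_{\omega,\G}<s_{\omega,\G}^\infty$ or if $\G$ is periodic. For $L\in[0,\Lm)$ there are no other minimizers, so every minimizer $u$ satisfies $\partial_yu\equiv0$.
\item For $L>\Lm$, every minimizer $u$ of $s_{\omega,L}$ satisfies $\partial_yu\not\equiv0$.
\end{enumerate}
\end{theorem}

This differs from the main theorem of Le Coz and Shakarov \cite[Theorem 1.5]{LS25} in two ways. First, they obtain $\Lm>0$ under the hypothesis $s_{\omega,\G}<s_{\omega,\G}^\infty$, which we do not need. That hypothesis excludes every periodic graph, as one sees by translating a ground state to infinity.

Second, they state that every minimizer satisfies $\partial_yu\equiv0$ also at $L=\Lm$. This is the one assertion of their theorem that we do not prove, because it is false.

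\begin{proposition}\label{prop:endpoint}
Let $\G=[0,\pi]$ and $p=3$. There exists $\omega\in(0,\frac12)$ such that $s_{\omega,\G}<s^\infty_{\omega,\G}$, $\Lm=\pi$, and $s_{\omega,\Lm}$ has a minimizer $u$ with $\partial_yu\not\equiv0$.
\end{proposition}

The argument in \cite{LS25} passes from small widths to a given width by comparison with a strictly larger width having the same level. No such width is available at $\Lm$.

Let us compare the methods. The difficult point is that $\Lm>0$. In \cite[Section 4]{LS25}, minimizers are constructed on thin books and shown to converge to a ground state on $\G$ as $L\to0$. Their equation is then tested against $\partial_{yy}u$, which requires third-order Sobolev regularity and an analysis of the boundary terms on the bindings. Convergence of minimizers followed by an estimate from the equation is also the scheme of Terracini, Tzvetkov and Visciglia \cite{TTV14} for energy ground states on the product of $\R^N$ with a compact manifold. Related results concern fractured strips \cite{LS24} and, most recently, products of $\R^N$ with a compact graph \cite{SVV26}, where second-order regularity and rearrangements are used. For least action solutions in Euclidean domains, see \cite{BW10} on strips and \cite{Sh08} on thin cylinders.

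We prove instead that the sharp Sobolev inequality of $\G$ holds, with the same constant, for all functions on a thin book. Write $u=v+w$, where $v$ is the average of $u$ in $y$. The quadratic form splits exactly, and
\begin{equation}\label{eq:idea}
\norm u_q^2\leq\norm v_q^2+C_p\norm w_q^2 .
\end{equation}
The inequality on $\G$ controls $v$ with no loss. The constant $C_p$ is harmless, because the Sobolev constant for functions of zero average tends to $0$ with the width.

The ingredients are not new. Inequality \eqref{eq:idea} holds with the optimal constant $C_p=p$ by a theorem of Ricard and Xu \cite[Theorem 1]{RX16}; a cruder constant suffices here, and we obtain it from Taylor's formula. When $\G$ is replaced by a point, our argument is the classical way to make a Sobolev inequality tight by means of a Poincar\'e inequality \cite[Section 6.2]{BGL14}. The transverse average and the comparison of two widths already appear in \cite{LS25}. Our contribution is to apply the tightening argument in the transverse variable alone, which removes the need for compactness and regularity. Proposition \ref{prop:endpoint} belongs to the study of constant optimizers in Sobolev inequalities on bounded domains, for which we refer to \cite{DK14,Us20} and their references.

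Section \ref{sec:prelim} fixes the functional setting. In Section \ref{sec:existence} we express the level as a Sobolev quotient and prove Theorem \ref{thm:existence}. Section \ref{sec:shrinking} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:endpoint} that of Proposition \ref{prop:endpoint}.

\section{Preliminaries}\label{sec:prelim}

Functions are complex-valued, and $\norm\cdot_r$ is the $L^r$ norm on the space under consideration. The space $H^1_D(X)$ consists of the functions that are $H^1$ on each cell, have square-summable $H^1$ norms, and have matching traces on the bindings (for a book) or at the vertices (for a graph). It is a Hilbert space, and $Q_X^{1/2}$ is an equivalent norm.

The cells have dimension at most two and fall into finitely many isometry classes. Hence, for each $r\in[2,\infty)$, there is a constant $K_r$ such that
\begin{equation}\label{eq:sobolev}
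\norm u_{L^r(C)}\leq K_r\norm u_{H^1(C)}\ \text{ for every cell }C,
\qquad\text{and so}\qquad
\norm u_r\leq K_r\norm u_{H^1(X)}.
\end{equation}
The second inequality follows by summing the first, since $r\geq2$.

We also use Rellich's theorem on bounded parts of cells, and the Brezis--Lieb lemma \cite{BL83}: if $(u_n)$ is bounded in $L^q$ and $u_n\to u$ almost everywhere, then $\norm{u_n}_q^q-\norm{u_n-u}_q^q\to\norm u_q^q$.

\section{Existence of ground states}\label{sec:existence}

We first remove the constraint. The lemma is stated for a general quadratic form so that it also covers the rescaled problem.

\begin{lemma}\label{lem:quotient}
Let $Q$ be the square of an equivalent norm on $H^1_D(X)$, and let $\mu=\inf_{u\neq0}Q(u)/\norm u_q^2$. Then $\mu>0$ and
\begin{equation}\label{eq:quotient}
\inf\bigl\{c_p\norm u_q^q:\ u\neq0,\ Q(u)\leq\norm u_q^q\bigr\}=c_p\,\mu^{q/(p-1)}.
\end{equation}
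The minimizers in \eqref{eq:quotient} are exactly the optimizers of $\mu$ that satisfy $Q(u)=\norm u_q^q$. Every optimizer of $\mu$ has a positive multiple of this kind.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{eq:sobolev}. Every admissible $u$ satisfies
\[
\mu\leq Q(u)/\norm u_q^2\leq\norm u_q^{p-1}.
\]
Any $u\neq0$ has a positive multiple for which the second inequality is an equality, and the quotient is the same for all multiples. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Apply Lemma \ref{lem:quotient} with $Q=Q_X$. It gives $s_{\omega,X}>0$, and it remains to show that $\mu$ is attained. Let $\norm{u_n}_q=1$ and $Q(u_n)\to\mu$. Along a subsequence, $u_n\to u$ weakly in $H^1_D(X)$ and almost everywhere. We first arrange that $u\neq0$.

Suppose $s_{\omega,X}<s_{\omega,X}^\infty$. If $u=0$, the functions $Q(u_n)^{1/(p-1)}u_n$ form an admissible sequence for $s^\infty_{\omega,X}$. This gives $s^\infty_{\omega,X}\leq c_p\mu^{q/(p-1)}=s_{\omega,X}$, a contradiction.

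Suppose $X$ is periodic. By \eqref{eq:sobolev},
\[
1=\sum_C\norm{u_n}_{L^q(C)}^q\leq K_q^2\,\norm{u_n}_{H^1(X)}^2\,\sup_C\norm{u_n}_{L^q(C)}^{q-2},
\]
so there are cells $C_n$ with $\inf_n\norm{u_n}_{L^q(C_n)}>0$. After translating each $u_n$ and extracting a subsequence, we may assume that $C_n$ is a fixed cell. The new limit $u$ is nonzero by Rellich's theorem.

In both cases $t=\norm u_q^q\in(0,1]$. Weak convergence and the Brezis--Lieb lemma give
\[
\mu=Q(u)+\lim_{n\to\infty}Q(u_n-u)\geq\mu\bigl(t^{2/q}+(1-t)^{2/q}\bigr).
\]
Since $2/q<1$, this forces $t=1$. As $Q(u)\leq\mu$, the function $u$ is an optimizer.
\end{proof}

\section{Shrinking limit for graph-based books}\label{sec:shrinking}

\subsection{Rescaling}

For $L>0$ and $u\in H^1_D(\G\times[0,1])$, set
\[
Q_L(u)=\norm{\partial_xu}_2^2+L^{-2}\norm{\partial_yu}_2^2+\omega\norm u_2^2
\]
and
\begin{equation}\label{eq:sL}
s_{\omega,L}=\inf\bigl\{c_p\norm u_q^q:\ u\neq0,\ Q_L(u)\leq\norm u_q^q\bigr\}.
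\end{equation}
The substitution $u(x,y)=U(x,Ly)$ shows that $Ls_{\omega,L}$ is the action level of $\G\times[0,L]$, and it matches the minimizers of the two problems.

We identify functions on $\G$ with functions independent of $y$. For these, $Q_L=Q_\G$ and the $L^r$ norms agree. For $L=0$ only such functions are admitted, so that $s_{\omega,0}=s_{\omega,\G}$. Define
\[
\mu_L=\inf_{u\neq0}\frac{Q_L(u)}{\norm u_q^2}\quad(L>0),\qquad
\mu_0=\inf_{f\in H^1_D(\G)\setminus\{0\}}\frac{Q_\G(f)}{\norm f_q^2}.
\]
By the above identification and Lemma \ref{lem:quotient},
\begin{equation}\label{eq:smu}
0<\mu_L\leq\mu_0,\qquad s_{\omega,L}=c_p\,\mu_L^{q/(p-1)}\qquad(L\geq0).
\end{equation}

\subsection{The Sobolev constant of a thin book}

Given $u\in H^1_D(\G\times[0,1])$, let
\[
v(x)=\int_0^1u(x,y)\,dy,\qquad w=u-v.
\]
On each edge, $v$ is $H^1$ with $v'=\int_0^1\partial_xu\,dy$. Its value at an endpoint is the average of the trace of $u$ on the corresponding binding. Hence $v\in H^1_D(\G)$. Both $w$ and $\partial_xw$ have zero average in $y$, while $\partial_yv=0$. Therefore
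\begin{equation}\label{eq:split}
Q_L(u)=Q_\G(v)+Q_L(w).
\end{equation}

\begin{lemma}\label{lem:average}
We have $\norm u_q^2\leq\norm v_q^2+\frac{pq}2\norm w_q^2$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\norm v_q\leq\norm u_q$. As $v+tw=(1-t)v+tu$, it follows that $\norm{v+tw}_q\leq\norm u_q$ for $t\in[0,1]$. Since $q>2$, the function $\varphi(t)=\norm{v+tw}_q^q$ is $C^2$. We have
\[
\varphi'(0)=q\operatorname{Re}\int|v|^{q-2}\,\overline v\,w=0,
\]
because $v$ is independent of $y$ and $w$ has zero average. By H\"older's inequality,
\[
\varphi''(t)\leq q(q-1)\int|v+tw|^{q-2}|w|^2\leq pq\,\norm u_q^{q-2}\norm w_q^2\qquad(0\leq t\leq1).
\]
Taylor's formula now yields
\[
\norm u_q^q\leq\norm v_q^q+\tfrac{pq}2\norm u_q^{q-2}\norm w_q^2
\leq\norm u_q^{q-2}\bigl(\norm v_q^2+\tfrac{pq}2\norm w_q^2\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:thin}
There exists $L_0>0$ such that $\mu_L=\mu_0$ for $0<L\leq L_0$.
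\end{proposition}

\begin{proof}
By \eqref{eq:sobolev}, there is $K$ such that $\norm\cdot_{2p}\leq KQ_1(\cdot)^{1/2}$ on $H^1_D(\G\times[0,1])$. Let $0<L\leq1$, so that $Q_1\leq Q_L$. The Poincar\'e inequality on $[0,1]$ gives $\norm w_2\leq\norm{\partial_yw}_2\leq L\,Q_L(w)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\norm w_q^q\leq\norm w_2\norm w_{2p}^p\leq K^pL\,Q_L(w)^{q/2}.
\]
Choose $L_0\in(0,1]$ with $\frac{pq}2\mu_0(K^pL_0)^{2/q}\leq1$. For $L\leq L_0$, Lemma \ref{lem:average} and \eqref{eq:split} give
\[
\mu_0\norm u_q^2\leq\mu_0\norm v_q^2+\tfrac{pq}2\mu_0\norm w_q^2\leq Q_\G(v)+Q_L(w)=Q_L(u).
\]
Thus $\mu_L\geq\mu_0$. The reverse inequality is in \eqref{eq:smu}.
\end{proof}

\subsection{The level function and the minimizers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Write $m(\lambda)=\mu_L$ with $\lambda=L^{-2}$. As an infimum of nondecreasing affine functions, $m$ is nondecreasing and concave on $(0,\infty)$, hence continuous. By Proposition \ref{prop:thin}, $m(\lambda)=\mu_0$ for large $\lambda$. Testing with $f(x)y^n$ for a fixed $f\in H^1_D(\G)\setminus\{0\}$ gives
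\[
\lim_{\lambda\to0}m(\lambda)\leq\frac{Q_\G(f)}{\norm f_q^2}\cdot\frac{(nq+1)^{2/q}}{2n+1}\qquad\text{for all }n\geq1,
\]
so this limit is $0$. There is therefore a least $\lambda_*>0$ with $m(\lambda_*)=\mu_0$. If $0<\lambda<\lambda_*$ and $0<\theta\leq1$, concavity gives
\[
m\bigl((1-\theta)\lambda+\theta\lambda_*\bigr)\geq(1-\theta)m(\lambda)+\theta\mu_0>m(\lambda).
\]
So $m$ is strictly increasing on $(0,\lambda_*]$ and constant afterwards. By \eqref{eq:smu}, assertion (1) holds with $\Lm=\lambda_*^{-1/2}$.

(2) For $L\leq\Lm$, a ground state on $\G$ is admissible for $s_{\omega,L}$ and attains the value $s_{\omega,\G}=s_{\omega,L}$. Under either stated hypothesis, Theorem \ref{thm:existence} provides such a ground state.

Conversely, let $u$ be a minimizer of $s_{\omega,L}$ with $0<L<\Lm$; the case $L=0$ holds by definition. By Lemma \ref{lem:quotient} and the equalities $\mu_L=\mu_0=\mu_{\Lm}$,
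\[
Q_L(u)=\mu_0\norm u_q^2\leq Q_{\Lm}(u),
\qquad\text{that is,}\qquad
(L^{-2}-\Lm^{-2})\norm{\partial_yu}_2^2\leq0.
\]
Hence $\partial_yu\equiv0$. Thus $u$ is admissible for $s_{\omega,\G}$ and attains it.

(3) A minimizer of $s_{\omega,L}$ with $\partial_yu\equiv0$ is admissible for $s_{\omega,\G}$, so $s_{\omega,\G}\leq s_{\omega,L}$. By (1), this forces $L\leq\Lm$.
\end{proof}

\section{Failure of rigidity at the critical width}\label{sec:endpoint}

This section is not needed for the preceding proofs. Let $\Omega=[0,\pi]^2$. Here norms on $\Omega$ and averages $\langle\cdot\rangle$ refer to the probability measure $\pi^{-2}dx\,dy$. Set
\[
D(U)=\norm U_4^2-\norm U_2^2,\qquad
\omega_*=\inf\Bigl\{\frac{\norm{\nabla U}_2^2}{D(U)}:\ U\in H^1(\Omega),\ U\geq0,\ U\text{ nonconstant}\Bigr\}.
\]
The denominators are positive by the equality case of H\"older's inequality. For real $W$ with $\langle W\rangle=0$, we will use the identity
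\begin{equation}\label{eq:expand}
\norm{1+W}_4^4=1+6\langle W^2\rangle+4\langle W^3\rangle+\langle W^4\rangle.
\end{equation}

\begin{lemma}\label{lem:square}
We have $0<\omega_*<\frac12$, and the infimum is attained.
\end{lemma}

\begin{proof}
Let $\phi=\cos x+\cos y$ and $\psi=\cos x\cos y$. These are orthogonal Neumann eigenfunctions of zero mean, with eigenvalues $1$ and $2$, and
\[
\langle\phi^2\rangle=1,\quad\langle\psi^2\rangle=\tfrac14,\quad\langle\phi^3\rangle=0,\quad\langle\phi^2\psi\rangle=\tfrac12,\quad\langle\phi^4\rangle=\tfrac94.
\]
For small $a>0$, the function $U=1+a\phi+3a^2\psi$ is positive and satisfies
\begin{align*}
\bigl(\norm U_2^2+2\norm{\nabla U}_2^2\bigr)^2&=\bigl(1+3a^2+\tfrac{45}4a^4\bigr)^2=1+6a^2+\tfrac{126}4a^4+O(a^6),\\
\norm U_4^4&=1+6\bigl(a^2+\tfrac94a^4\bigr)+18a^4+\tfrac94a^4+O(a^5)\\
&=1+6a^2+\tfrac{135}4a^4+O(a^5).
\end{align*}
Hence $2\norm{\nabla U}_2^2<D(U)$ for small $a$, which proves $\omega_*<\frac12$.

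Let $(U_n)$ be a minimizing sequence with $\norm{U_n}_4=1$. Since $D(U_n)\leq1$, it is bounded in $H^1(\Omega)$. Along a subsequence, it converges weakly in $H^1$ and strongly in $L^4$ to some $U_*\geq0$ with $\norm{U_*}_4=1$.

Suppose that $U_*$ is constant. Then $U_n/\langle U_n\rangle=1+W_n$ with $\langle W_n\rangle=0$ and $\norm{W_n}_4\to0$. From \eqref{eq:expand} and $\sqrt{1+t}\leq1+t/2$ we obtain
\[
D(1+W_n)\leq2\norm{W_n}_2^2+2\norm{W_n}_4^3+\tfrac12\norm{W_n}_4^4\leq(2+o(1))\norm{\nabla W_n}_2^2.
\]
The last step uses $\norm{W_n}_2\leq\norm{\nabla W_n}_2$, valid because the first nonzero Neumann eigenvalue of $\Omega$ is $1$, and the Sobolev inequality $\norm{W_n}_4\leq C\norm{\nabla W_n}_2$. It follows that $\omega_*\geq\frac12$, a contradiction.

So $U_*$ is nonconstant and $D(U_n)\to D(U_*)>0$. By lower semicontinuity, $U_*$ attains the infimum. In particular, $\omega_*>0$.
\end{proof}

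\begin{proof}[Proof of Proposition \ref{prop:endpoint}]
Take $\omega=\omega_*$. As $\G=[0,\pi]$ is compact, weakly null sequences in $H^1_D(\G)$ tend to $0$ in $L^4$. On the other hand, $f\neq0$ and $Q_\G(f)\leq\norm f_4^4$ imply $\norm f_4^2\geq\mu_0$. Thus $s^\infty_{\omega,\G}=+\infty>s_{\omega,\G}$.

By the definition of $\omega_*$ and the bound $|\nabla|U||\leq|\nabla U|$,
\[
\frac{\norm{\nabla U}_2^2+\omega\norm U_2^2}{\norm U_4^2}\geq\omega\qquad\text{for all }U\in H^1(\Omega)\setminus\{0\}.
\]
Equality holds for $U=1$ and for the nonconstant function $U_*$ of Lemma \ref{lem:square}. Exchanging $x$ and $y$ if necessary, we may assume that $\partial_yU_*\not\equiv0$.

Under the substitution $u(x,y)=U(x,\pi y)$, this quotient is $\pi^{-1/2}$ times the quotient defining $\mu_\pi$. Since the optimizer $1$ is independent of $y$, we have $\mu_\pi=\mu_0$, and so $\pi\leq\Lm$. By Lemma \ref{lem:quotient}, a multiple of $U_*(x,\pi y)$ is a minimizer of $s_{\omega,\pi}$, and it depends on $y$. Theorem \ref{thm:main}(2) then excludes $\pi<\Lm$. Hence $\Lm=\pi$, and this minimizer is the required one.
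\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{BW10} H. Berestycki and J. Wei, On least energy solutions to a semilinear elliptic equation in a strip, arXiv:1010.2289.

\bibitem{BL83} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{DDGST} C. De Coster, S. Dovetta, D. Galant, E. Serra and C. Troestler, Constant sign and sign changing NLS ground states on noncompact metric graphs, arXiv:2306.12121.

\bibitem{DK14} J. Dolbeault and M. Kowalczyk, Uniqueness and rigidity in nonlinear elliptic equations, interpolation inequalities and spectral estimates, arXiv:1412.2915.

\bibitem{LS24} S. Le Coz and B. Shakarov, Ground states on a fractured strip and one dimensional reduction, arXiv:2411.18187.

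\bibitem{LS25} S. Le Coz and B. Shakarov, Ground states for the nonlinear Schr\"odinger equation on open books and dimensional reduction to metric graphs, arXiv:2512.23286.

\bibitem{Lieb83} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{Lions84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{RX16} \'E. Ricard and Q. Xu, A noncommutative martingale convexity inequality, \emph{Ann. Probab.} 44 (2016), 867--882.

\bibitem{Sh08} A. P. Shcheglova, The Neumann problem for semilinear elliptic equation in thin cylinder. The least energy solutions, \emph{J. Math. Sci. (N.Y.)} 152 (2008), 780--798.

\bibitem{SVV26} N. Soave, G. Verzini and L. Villata, The nonlinear Schr\"odinger equation on products of $\R^N$ and compact metric graphs, arXiv:2609.18698.

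\bibitem{TTV14} S. Terracini, N. Tzvetkov and N. Visciglia, The nonlinear Schr\"odinger equation ground states on product spaces, \emph{Anal. PDE} 7 (2014), 73--96.

\bibitem{Us20} N. Ustinov, On the constancy of the extremal function in the embedding theorem of fractional order, arXiv:2011.10811.

\end{thebibliography}

\end{document}
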